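\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\la}{\lambda}
\newcommand{\Tb}{\overline{\mathcal{T}}}
\newcommand{\Tv}{\mathsf{T}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\face}[4]{X\!\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{\bf Antiperiodic dynamical 6-vertex model at the poles of its weights:
restricted spectrum and exact degeneracies}
\author{Claude}
\date{Autonomous unpublished manuscript}

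\begin{document}
\maketitle

\begin{abstract}
Levy-Bencheton, Niccoli and Terras described the spectrum of the antiperiodic dynamical 6-vertex model by a homogeneous $T$-$Q$ equation, for a generic crossing parameter, distinct inhomogeneities and an even number $N$ of sites. We treat the values $\eta=\pi p/L$ at which the weights have poles and the heights must be restricted, as in the models of Andrews, Baxter and Forrester. For a positive nome and imaginary inhomogeneities, including the homogeneous chain, we prove that the restricted transfer matrix has simple spectrum. Its eigenvalues correspond one-to-one to the solutions of the same Bethe equations that contain no complete string. Both parities of $N$ are covered, and we show that the statement fails at certain negative nomes. We then find the limit of all $2^N$ eigenvalues of the unrestricted model, and prove that a level with $r\ge1$ complete strings has multiplicity exactly $2^{r-1}$. This gives the exact degeneracies, at these roots of unity, of the $\sigma^z$-twisted 8-vertex model and of the periodic 8-vertex model of odd length.
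\end{abstract}

\tableofcontents

\section{Introduction}

The dynamical 6-vertex (or SOS) model with antiperiodic boundary conditions can be solved by separation of variables (SOV) \cite{FS,Nic}. The eigenvalues of its transfer matrix are then the solutions of $N$ quadratic equations attached to the inhomogeneities. The main result of Levy-Bencheton, Niccoli and Terras \cite[Theorem 4.3 and Corollary 4.2]{LNT} converts this system into Bethe equations: eigenvalues correspond bijectively to solutions of Baxter's homogeneous $T$-$Q$ equation in a space of theta functions with one doubled period. It assumes that $N$ is even, that the inhomogeneities are distinct and that the crossing parameter $\eta$ is generic.

The best known SOS models are the restricted ones \cite{ABF,FB}. They occur at rational values of $\eta/\pi$ for which the weights have poles, and it is pointed out in \cite[Section 6]{LNT} that the analysis given there does not apply to them. At these values, which we call \emph{resonant}, the transfer matrix of \cite{LNT} is not defined, the space of states has dimension less than $2^N$, and the quadratic system has infinitely many solutions. For the periodic restricted models, Bethe equations and a conjecture on their relevant solutions are due to Bazhanov and Reshetikhin \cite{BR}, and Bethe vectors to Felder and Varchenko \cite{FV}. Frahm and Karaiskos \cite{FK} discuss the problem of selecting the restricted spectrum among the solutions of the quadratic system.

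The same values of $\eta$ are singular for the twisted 8-vertex model, which is equivalent to the antiperiodic SOS model for generic $\eta$ \cite{NT}. At roots of unity the 8-vertex $Q$-functions acquire complete strings and the spectrum becomes degenerate \cite{Bax,Deg}. Fabricius and McCoy \cite{FM1,FM2} conjectured how the degeneracies follow from the strings. Away from roots of unity, Wronskian equations for the periodic chain have recently been studied in \cite{JLMT} and by Zhong \cite{Zho}, who outlines a proof of completeness for all lengths. At roots of unity Zhong proposes supplemented equations, and leaves their completeness with multiplicities open.

We solve both problems for the boundary conditions of \cite{LNT}, when the nome is positive and the inhomogeneities are imaginary or zero. Theorem~\ref{th1} extends the bijection of \cite{LNT} to the restricted model. The solutions to keep are exactly those without a complete string, and they are also the \emph{isolated} solutions of the quadratic system. The theorem includes the non-unitary models, whose transfer matrices turn out to be diagonalizable. We state it for all real $\eta\notin\frac\pi2\Z$ because the non-resonant case is needed later, but that case is much easier and is close to \cite{Zho}. The resonant case does not follow from it by continuity, and is in fact false for some negative nomes. Theorem~\ref{th2} accounts for the rest of the $2^N$ states and gives their exact multiplicities. In the regime considered, it settles the question of \cite{Zho} for chains of odd length.

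Several ingredients are borrowed. The truncated fusion hierarchy is that of \cite{BR}. Relation \eqref{QQ} below is the supplemented relation of \cite{Zho} in our normalization, and analytic continuation in $Q$ is also used there. We view a difference equation as a vector bundle on an elliptic curve, as in \cite{BG}. Deducing transversality from self-adjointness is an idea of Mukhin, Tarasov and Varchenko \cite{MTV}. The main new step is Lemma~\ref{lem-key}: an eigenvalue of a normal operator can be deformed to first order in $\eta$, and this constrains the bundle much as a holomorphic connection does in Weil's theorem.

Section~\ref{sec-model} defines the transfer matrices and Section~\ref{sec-res} states the results. In Section~\ref{sec-TQ} we classify the solutions of the quadratic system. Sections~\ref{sec-compl} and \ref{sec-deg} prove the two theorems. The fusion identities are derived in Appendix~\ref{app}.

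\section{The dynamical 6-vertex model and its restriction}\label{sec-model}

Let $\theta(\la)=\theta_1(\la|\omega)$, with quasi-periods $\pi$ and $\pi\omega$, and let $\Gamma=\pi\Z+\pi\omega\Z$. Unless stated otherwise, $\eta>0$ and $\eta\notin\frac\pi2\Z$. We write $f^\pm(\la)=f(\la\pm\eta)$ and
\[
d(\la)=\prod_{j=1}^N\theta(\la-\xi_j),\qquad \Sigma=\sum_{j=1}^N\xi_j,\qquad
\rho(\la)=(-e^{-2i\la-i\pi\omega})^Ne^{2i\Sigma}.
\]
The inhomogeneities $\xi_j$ may coincide. We only require that
\begin{equation}\label{NC}
d\ \text{and}\ d^+\ \text{have no common zero.}
\end{equation}
The \emph{real regime} is the case $\omega\in i\mathbb R_{>0}$, $\xi_j\in i\mathbb R$. There \eqref{NC} always holds.

Let $\Theta$, $\Theta'$ and $\Theta^{(2)}$ be the spaces of entire functions whose multipliers under $(\pi,\pi\omega)$ are
\[
\big((-1)^N,\ \rho\big),\qquad \big((-1)^N,\ -e^{-iN\eta}\rho\big),\qquad \big(1,\ \rho^2\big).
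\]
Their dimensions are $N$, $N$ and $2N$. The elements of $\Theta$ satisfying \eqref{NC} form a Zariski open set $\Theta^\circ$.

\subsection{The antiperiodic transfer matrix}

For a height $a\in\frac N2+\Z$ put $\tau_a=\frac\pi2+a\eta$ and $[a]=\theta(\tau_a)=[-a]$. The non-zero face weights are
\begin{equation}\label{weights}
\begin{gathered}
\face{a}{a\pm1}{a\pm1}{a\pm2}=\theta(\la+\eta),\qquad
\face{a}{a\mp1}{a\pm1}{a}=\theta(\la)\frac{[a\pm1]}{[a]},\\
\face{a}{a\mp1}{a\mp1}{a}=\theta(\eta)\frac{\theta(\tau_a\pm\la)}{[a]}.
\end{gathered}
\end{equation}
They are invariant under the reflection $a\mapsto-a$ of all heights. Consider the $2^N$ paths $\mathbf a=(a_0,\dots,a_N)$ with steps $\pm1$ and $a_N=-a_0$, and set
\begin{equation}\label{defT}
\langle\mathbf a|\Tb(\la)|\mathbf b\rangle=\prod_{j=1}^N\face{a_{j-1}}{a_j}{b_{j-1}}{b_j}(\la-\xi_j).
\end{equation}
This is the transfer matrix of \cite{LNT} for $(\mathsf x,\mathsf y)=(1,0)$ and twist parameter $1$.

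All these paths satisfy $|a_j|\le N/2$. Hence the weights have a pole exactly when
\begin{equation}\label{resonance}
L\eta=p\pi\quad\text{for some odd $p$ and some $L\equiv N\bmod2$ with $0<L\le N$.}
\end{equation}
We then call $\eta$ \emph{resonant} and take $L$ minimal, so that $L\ge3$ and $\gcd(p,L)=1$. The space of states $\mathbb H$ is spanned by all the paths if $\eta$ is not resonant. If $\eta$ is resonant, it is spanned by the paths with $|a_j|<L/2$ for all $j$, and \eqref{defT} defines the restricted model of \cite{ABF,FB}. In that case, diagonalizing the adjacency matrix of the $L-1$ heights gives
\begin{equation}\label{dim}
\dim\mathbb H=\sum_{j=1}^{L-1}(-1)^{j+1}\Big(2\cos\frac{\pi j}{L}\Big)^N .
\end{equation}

\begin{rem}
For real $\eta$, the models of \cite{LNT} with $\mathsf y=1$ have no poles. The model $(\mathsf x,\mathsf y)=(0,0)$, where $N$ is odd, becomes ours under $\eta\to\eta+\pi$, up to a common sign of the weights. So \eqref{resonance} covers all the restricted models of this family with real $\eta$.
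\end{rem}

Let $X_j(\la)$ be the operator that changes the $j$-th height of a path from $c$ to $b$, with weight $X\big(\begin{smallmatrix}a&b\\c&e\end{smallmatrix}\big)$, where $a$ and $e$ are the neighbouring heights. On unrestricted and on restricted paths \cite{ABF,FB},
\begin{equation}\label{YB}
\begin{gathered}
X_j(\la)X_{j+1}(\la+\mu)X_j(\mu)=X_{j+1}(\mu)X_j(\la+\mu)X_{j+1}(\la),\\
X_j(\la)X_j(-\la)=\theta(\eta+\la)\theta(\eta-\la),\qquad X_j(0)=\theta(\eta).
\end{gathered}
\end{equation}
Under $\la\to\la+\pi$ the weights change sign. Under $\la\to\la+\pi\omega$ they are multiplied by
\begin{equation}\label{qp}
-e^{-2i\la-i\pi\omega-i\eta}\exp\Big(\frac{i}{2\eta}\big(\tau_b^2+\tau_c^2-\tau_a^2-\tau_e^2\big)\Big).
\end{equation}
It follows that the operators $\Tb(\la)$ commute and have entries in $\Theta'$. An \emph{eigenvalue} always means a joint eigenvalue $t\in\Theta'$, and multiplicities are algebraic.

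\subsection{The twisted 8-vertex transfer matrix}

Let $\mathsf R(\la)$ be the symmetric 8-vertex $R$-matrix. With $\vartheta_j=\theta_j(\cdot|2\omega)$, its weights are $2/(\theta_2(0|\omega)\vartheta_4(0))$ times
\begin{align*}
\mathsf a&=\vartheta_4(\eta)\vartheta_4(\la)\vartheta_1(\la+\eta),&
\mathsf b&=\vartheta_4(\eta)\vartheta_1(\la)\vartheta_4(\la+\eta),\\
\mathsf c&=\vartheta_1(\eta)\vartheta_4(\la)\vartheta_4(\la+\eta),&
\mathsf d&=\vartheta_1(\eta)\vartheta_1(\la)\vartheta_1(\la+\eta).
\end{align*}
The transfer matrix
\[
\Tv(\la)=\operatorname{tr}_0\,\sigma_0^z\,\mathsf R_{0N}(\la-\xi_N)\cdots\mathsf R_{01}(\la-\xi_1)
\]
is entire in $\la$, $\eta$ and $\xi$. We use the following facts from \cite[Section 2]{NT}. The product of $\mathsf R$ with the permutation satisfies \eqref{YB}. Shifts of $\la$ by $\pi$ and $\pi\omega$ multiply $\mathsf R$ by $-1$ and $-e^{-2i\la-i\pi\omega-i\eta}$, and conjugate it by a Pauli matrix in either factor. The operators $\Tv(\la)$ commute, have entries in $\Theta'$, and satisfy
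\begin{equation}\label{8Vid}
\Tv(\xi_j)\Tv(\xi_j-\eta)=-d^+(\xi_j)\,d^-(\xi_j),\qquad
\prod_j\Tv(\xi_j)=\prod_jd^+(\xi_j)\,\sigma_j^z .
\end{equation}
Finally, $\mathsf R_{0j}(\la)^{t_j}=-\sigma_0^y\,\mathsf R_{0j}(-\la-\eta)\,\sigma_0^y$. In the real regime this gives
\[
\Tv(\la)^\dagger=(-1)^{N+1}\,\Tv(-\bar\la-\eta),
\]
so that the operators $\Tv(\la)$ are normal.

\subsection{Dependence on the inhomogeneities}

Let $T$ stand for $\Tb$ or $\Tv$. For an element $d=c\,e^{2im\la}\prod_j\theta(\la-\xi_j)$ of $\Theta^\circ$, where $c\in\C^\times$ and $m\in\Z$, put $T[d](\la)=c\,e^{im(2\la+\eta)}\,T(\la|\xi)$.

\begin{lemma}\label{lem-d}
Up to conjugation, $T[d]$ does not depend on the factorization of $d$. Near any $d_0\in\Theta^\circ$ it is conjugate to a family that is holomorphic in $d$.
\end{lemma}

\begin{proof}
By \eqref{qp} and its analogue for $\mathsf R$, moving one $\xi_j$ by a period only conjugates $T[d]$. By \eqref{YB}, the operator $X_j(\xi_j-\xi_{j+1})/\theta(\xi_j-\xi_{j+1}+\eta)$, or its 8-vertex analogue, is invertible and exchanges $\xi_j$ and $\xi_{j+1}$ in $T$. These operators generate intertwiners $C_w(\xi)$, indexed by permutations, with $C_{w'w}(\xi)=C_{w'}(w\xi)C_w(\xi)$. This proves the first claim.

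Factorize $d_0$ so that congruent zeros $\xi^0_j$ are equal and adjacent, and let $\mathfrak S$ be the stabilizer of $\xi^0$. Then $C_w(\xi^0)=1$ for $w\in\mathfrak S$, so $C=\sum_{w\in\mathfrak S}C_w$ is invertible near $\xi^0$. Since $C(w\xi)C_w(\xi)=C(\xi)$, the matrix $CTC^{-1}$ is $\mathfrak S$-invariant. It is therefore a holomorphic function of $d$.
\end{proof}

\section{Functional equations and description of the spectrum}\label{sec-res}

\subsection{The SOV system and the homogeneous $T$-$Q$ equation}

We call the following condition on $t\in\Theta'$ the \emph{SOV system}:
\begin{equation}\label{SOV}
t\,t^-+d^+d^-=0\quad\text{in}\quad\Theta^{(2)}/d\,\Theta .
\end{equation}
It consists of $N$ quadratic equations in $N$ unknowns. For distinct $\xi_j$ it reads $t(\xi_j)t(\xi_j-\eta)=-d^+(\xi_j)d^-(\xi_j)$. By \cite[Theorem 4.1]{LNT}, its solutions are the eigenvalues of $\Tb$ when $\eta$ and $\xi$ are generic. Its Jacobian is
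\[
J(t):\Theta'\to\Theta^{(2)}/d\,\Theta,\qquad y\mapsto t\,y^-+t^-y ,
\]
and a solution is \emph{simple} if $J(t)$ is invertible.

The homogeneous $T$-$Q$ equation is
\begin{equation}\label{TQ}
t\,Q=-d^+Q^-+d\,Q^+ .
\end{equation}
The Ansatz of \cite[Section 4.4]{LNT} for its solutions is
\begin{equation}\label{ansatz}
Q(\la)=c\,e^{-ik\la}\prod_{j=1}^N\theta_1(\la-\la_j|2\omega),\qquad
\sum_j\la_j=\Sigma-\frac{N\eta}2+k\pi\omega,\qquad k\in\{0,1\}.
\end{equation}
For each $k$ these functions form a vector space $\cQ_k$ of dimension $N$. We say that a function contains a \emph{complete string} if it vanishes on a whole set $\mu+\eta\Z$.

For any two functions $P$ and $Q$, the combinations $W=PQ^-+P^-Q$ and $t=P^-Q^+-P^+Q^-$ satisfy
\begin{equation}\label{Pl}
t\,Q=-W^+Q^-+WQ^+,\qquad t\,t^-+W^+W^-=W\,(P^+Q^{--}+P^{--}Q^+).
\end{equation}
For $Q\in\cQ_k$ we take $P=\widetilde Q$, where $\widetilde Q(\la)=e^{iN\la}Q(\la+\pi\omega)$, and obtain
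\[
W_Q=\widetilde QQ^-+\widetilde Q^-Q\ \in\Theta,\qquad
t_Q=\widetilde Q^-Q^+-\widetilde Q^+Q^-\ \in\Theta' .
\]

\subsection{The spectrum of the restricted model}

\begin{theorem}\label{th1}
Assume \eqref{NC}, and consider the following properties of $t\in\Theta'$.
\begin{itemize}
\item[(a)] $t$ is an eigenvalue of $\Tb$ on $\mathbb H$.
\item[(b)] Equation \eqref{TQ} has a solution of the form \eqref{ansatz} with no complete string.
\item[(c)] $(d,t)=(W_Q,t_Q)$ for some $Q\in\cQ_0\cup\cQ_1$.
\item[(d)] $t$ is an isolated solution of \eqref{SOV}.
\end{itemize}
Properties (b), (c) and (d) are equivalent, they imply (a), and $Q$ in (c) is unique up to sign.

In the real regime all four properties are equivalent. Moreover, each such $t$ is then a simple solution of \eqref{SOV} and an eigenvalue of multiplicity one.
\end{theorem}

\begin{corollary}\label{cor1}
In the real regime, the equation $W_Q=d$ has exactly $\dim\mathbb H$ solutions up to sign; for resonant $\eta$ this number is \eqref{dim}. The operator
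\begin{equation}\label{proj}
\frac{\det J(\Tb+t)}{\det J(2t)}
\end{equation}
is the rank one spectral projector of the eigenvalue $t$. For the homogeneous chain, these statements and all of Theorem~\ref{th1} hold for every $\omega$ outside a discrete subset of the upper half-plane.
\end{corollary}

The numerator of \eqref{proj} is an $N\times N$ determinant with commuting operator entries. For $\xi_j=0$ one can take $J(t)_{ab}=\partial_\la^{a-1}(t\,y_b^-+t^-y_b)|_{\la=0}$, where $(y_b)$ is a basis of $\Theta'$. We show in Section~\ref{sec-ex} that the discrete set can be non-empty.

\subsection{The remaining eigenvalues and their multiplicities}

For non-resonant $\eta$, the operators $\Tb$ and $\Tv$ have the same eigenvalues (Lemma~\ref{lem-8V}). When $\eta$ tends to a resonant value, the $2^N$ eigenvalues of the model of \cite{LNT} therefore tend to those of $\Tv$.

\begin{theorem}\label{th2}
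Let $\eta=\pi p/L$ be resonant. In the real regime, the spectrum of $\Tv$ is the disjoint union of two parts.
\begin{enumerate}
\item The eigenvalues of the restricted model. Each has multiplicity one.
\item The functions $t=(d\,R^+-d^+R^-)/R$, where
\begin{equation}\label{formR}
R(\la)=e^{ij\la}\prod_{a=1}^M\theta(\la-\mu_a),\qquad j\in\Z,\quad N-2M=rL,\quad r\ge1\text{ odd},
\end{equation}
has no complete string, and there are entire functions $Y$ and $h$ such that
\begin{equation}\label{QQ}
d=R\,Y^-+R^-Y+h\,R\,R^-,\qquad R^-Y\in\Theta,\qquad h^+=-h .
\end{equation}
Such a function $t$ has multiplicity exactly $2^{r-1}$, and $h\neq0$.
\end{enumerate}
\end{theorem}

The proof shows that the $Q$-functions of the eigenvalues that merge at $t$ tend to products $gR$. Here $g$ consists of $r$ complete strings, whose positions are fixed by the equation $\Wr(g)=h$ of Section~\ref{sec-deg}. For example, when $N=L$ there are $2^L-2L$ restricted paths, and the other $2L$ eigenvalues come from $R=e^{ij\la}$ with $j$ modulo $2L$.

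\begin{corollary}\label{cor2}
Let $N$ be odd. In the real regime, the periodic 8-vertex transfer matrix with crossing parameter $\eta+\pi$ has one eigenvalue from each pair $\pm t$ of eigenvalues of $\Tv$. Its multiplicity is $2^r$ if $t$ belongs to the second part in Theorem~\ref{th2}, and $2$ otherwise.
\end{corollary}

\begin{proof}
The shift of $\eta$ by $\pi$ replaces $\mathsf R_{0j}$ by $-\sigma_0^z\mathsf R_{0j}\sigma_j^z$. So the periodic transfer matrix is conjugate to $-\Tv\mathsf Z$, where $\mathsf Z=\prod_j\sigma_j^z$. By \eqref{8Vid}, $\mathsf Z$ is a scalar on each eigenspace of $\Tv$. The operator $\prod_j\sigma_j^x$ anticommutes with both $\Tv$ and $\mathsf Z$. Hence the eigenspaces of $t$ and $-t$ have the same dimension, and their sum is an eigenspace of $\Tv\mathsf Z$.
\end{proof}

\section{Study of the homogeneous $T$-$Q$ equation}\label{sec-TQ}

In this section $\omega$ is arbitrary and $d\in\Theta^\circ$. Let $\cO$ be the ring of entire $\eta$-periodic functions, and put
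\[
\chi=e^{i\pi\la/\eta},\qquad x=\chi^2,\qquad q=e^{2i\pi^2\omega/\eta},\qquad |q|<1 .
\]
Expanding in powers of $x$ gives two facts about $f\in\cO$, valid for any integer $j\geq1$.
\begin{itemize}
\item[(E1)] If $f(\la+j\pi\omega)=c\,x^sf(\la)$, then $f=0$ when $s\ge1$, and $f$ is a monomial in $x$ when $s=0$.
\item[(E2)] If $f(\la+\pi\omega)=f(\la)+c$, then $c=0$ and $f$ is constant.
\end{itemize}

\subsection{Entire solutions}

\begin{lemma}\label{lem-rec}
Let $u_j,w_j$ ($j\in\Z$) be elements of a commutative ring $\mathcal A$. Suppose that no $w_j$ is a zero divisor, that one of any two consecutive $w_j$ is a unit, and that $u_ju_{j-1}-w_{j+1}w_{j-1}\in w_j\mathcal A$. If $w_l$ is a unit, every pair $(y_{l-1},y_l)\in\mathcal A^2$ extends uniquely to a solution of
\[
u_jy_j=w_{j+1}y_{j-1}+w_jy_{j+1},\qquad j\in\Z .
\]
\end{lemma}

\begin{proof}
The recursion gives $y_{l+1}$. If $w_{l+1}$ is a unit, we repeat this step. Otherwise, the element
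\[
u_{l+1}y_{l+1}-w_{l+2}y_l=w_l^{-1}\big[(u_{l+1}u_l-w_{l+2}w_l)y_l-u_{l+1}w_{l+1}y_{l-1}\big]
\]
is divisible by $w_{l+1}$. This gives $y_{l+2}$, and $w_{l+2}$ is a unit. The other direction is symmetric.
\end{proof}

Let $t$ solve \eqref{SOV}. For a sufficiently small disc $D$, the lemma applies to holomorphic functions on $D$, with $w_j=(-1)^jd(\la+j\eta)$ and $u_j=(-1)^jt(\la+j\eta)$. So the holomorphic solutions of \eqref{TQ} on $D+\eta\Z$ form a free module of rank two over the $\eta$-periodic functions. Write a basis as a column $v$. By \eqref{TQ}, the ratio $(v\wedge v^-)/(\chi d)$ is $\eta$-periodic. It is a unit, as one sees on a disc where $d$ has no zero.

These modules form a holomorphic vector bundle on the cylinder $\C/\eta\Z$, and every such bundle is trivial. Hence there is an entire basis $v$ with
\begin{equation}\label{frame}
v\wedge v^-=\chi\,d .
\end{equation}

The two operators
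\[
(UQ)(\la)=Q(\la+\pi),\qquad SQ=\chi\widetilde Q
\]
preserve the solutions of \eqref{TQ}. They satisfy $US=\kappa SU$, where $\kappa=(-1)^Ne^{i\pi^2/\eta}$. Write $Uv=Hv$ and $Sv=Gv$ with $G,H\in GL_2(\cO)$. Then \eqref{frame} gives
\[
\det H=\kappa,\qquad\det G=-\gamma x,\qquad
\gamma=(-1)^Ne^{2i\Sigma-iN\eta-iN\pi\omega+i\pi^2\omega/\eta}.
\]
In this notation, $\cQ_k$ is the space of entire functions with $UQ=(-1)^{N+k}Q$ and $S^2Q=\gamma xQ$.

\begin{proposition}\label{prop-dich}
Each solution $t$ of \eqref{SOV} is of exactly one of the following two types.
\begin{itemize}
\item \emph{Regular}: $(d,t)=(W_Q,t_Q)$ with $Q\in\cQ_0\cup\cQ_1$. Every entire solution $F$ of \eqref{TQ} with $S^2F=\gamma xF$ is then a constant multiple of $Q$.
\item \emph{Reducible}: there is a basis $v=(\widehat R,R)$ satisfying \eqref{frame} and
\begin{equation}\label{diag}
SR=c\,x^mR,\qquad S\widehat R=\hat c\,x^{1-m}\widehat R,\qquad UR=\zeta R,
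\end{equation}
with constants $c,\hat c,\zeta$ and an integer $m\ge1$. In this case $\eta$ is resonant, and $R$ is a theta function for $\Gamma$ of order $M$, where $N-2M=rL$ and $rp=2m-1$. It has no complete string.
\end{itemize}
If a non-zero entire solution $R'$ satisfies $SR'=c'x^{m'}R'$ with $m'\ge1$, then $t$ is reducible and $R'\in\cO R$. If moreover $R'$ has no complete string, then $R'/R$ is a monomial in $x$.
\end{proposition}

\begin{proof}
The matrix $G$ defines a vector bundle of rank two and odd degree on the elliptic curve $\C/(\eta\Z+\pi\omega\Z)$. By Atiyah's classification \cite{Ati}, such a bundle is either a sum of two line bundles, or the unique indecomposable bundle with its determinant. The latter has only scalar endomorphisms. It is given by
\[
G_0=\begin{pmatrix}0&\gamma x\\1&0\end{pmatrix}.
\]
Indeed $G_0(\la+\pi\omega)G_0(\la)=\gamma x\operatorname{diag}(q,1)$, so this bundle splits on a double cover into line bundles of equal degree. It cannot therefore be a sum of line bundles of different degrees.

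We may thus assume that $G=G_0$ or that $G$ is diagonal as in \eqref{diag}, with $\det G$ unchanged. The change of basis then has an elliptic, hence constant, determinant, so we can keep \eqref{frame}.

Suppose that $G=G_0$. Then $v=(SQ,Q)$ with $S^2Q=\gamma xQ$, and \eqref{frame} says that $W_Q=d$. By \eqref{Pl}, $t=t_Q$. Let $F=fQ+g\,SQ$ satisfy $S^2F=\gamma xF$. Then $f(\la+2\pi\omega)=f(\la)$ and $g(\la+2\pi\omega)=q^{-1}g(\la)$, so $f$ is constant and $g=0$. This applies to $F=UQ$, so $UQ=\epsilon Q$ for a constant $\epsilon$. Now $\det H=\kappa\epsilon^2$ gives $\epsilon=\pm1$, and $t$ is regular. If $R'$ is as in the statement, applying $S^2$ and (E1) shows that both its coordinates vanish. So no such $R'$ exists, and the two types are exclusive.

Suppose that $G$ is diagonal. By (E1), the coordinate of $R'$ along $\widehat R$ vanishes, so $R'=fR$ with $f\in\cO$. If $R'$ has no complete string, $f$ is a theta function without zeros, that is, a monomial. By \eqref{frame} and \eqref{NC}, $R$ has no complete string. Taking $R'=UR$, we find $f(\la+\pi\omega)=\kappa^{2m-1}f(\la)$. Since $|\kappa|=1$, this $f$ is a constant $\zeta$. Thus
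\[
R(\la+\pi)=\zeta R(\la),\qquad R(\la+\pi\omega)=c\,e^{-2iM\la}R(\la),\qquad 2M=N-(2m-1)\pi/\eta .
\]
The number $M$ counts the zeros of $R$ modulo $\Gamma$, so it is a non-negative integer. The relation $(N-2M)\eta=(2m-1)\pi$ gives the remaining claims.
\end{proof}

\subsection{Regular solutions}

\begin{lemma}\label{lem-bc}
Properties (b) and (c) of Theorem~\ref{th1} are equivalent.
\end{lemma}

\begin{proof}
A complete string of $Q$ is also one of $W_Q$. So (c) implies (b), by \eqref{NC} and \eqref{Pl}.

Assume (b). Since $Q$ and $SQ$ both solve \eqref{TQ}, the elliptic function $W_Q/d$ is $\eta$-periodic. By \eqref{NC} it has no pole, so it is constant. If the constant is zero, then $f=SQ/Q$ is $\eta$-periodic, and it is entire because $Q$ has no complete string. From $f(\la+\pi\omega)f(\la)=\gamma x$ we see that $f$ has no zero and has winding number $1/2$ along the period $\eta$. This is absurd. We can therefore rescale $Q$ so that $W_Q=d$, and then $t=t_Q$.
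\end{proof}

Let $Z\subset\Theta^\circ\times\Theta'$ be the set of pairs $(d,t)$ that satisfy \eqref{SOV}.

\begin{lemma}\label{lem-loc}
The map $Q\mapsto(W_Q,t_Q)$ is a local isomorphism from $\{Q\in\cQ_k:W_Q\in\Theta^\circ\}$ to $Z$. The solution $t_Q$ is simple if and only if the differential of $Q\mapsto W_Q$ is invertible at $Q$.
\end{lemma}

\begin{proof}
If a variation $\dot Q$ leaves $(d,t)$ unchanged to first order, it solves \eqref{TQ}. It is then a multiple of $Q$, and it is zero because $W$ is quadratic. So the map is an immersion. It remains to show that every solution $(\dot d,\dot t)$ of the linearized system comes from some $\dot Q\in\cQ_k$.

We work modulo $\delta^2$ with $(d+\delta\dot d,\,t+\delta\dot t)$. By Lemma~\ref{lem-rec}, the basis $v=(SQ,Q)$ extends on each set $D+\eta\Z$ to a basis $v+\delta\dot v$ satisfying \eqref{frame}. Two choices of $\dot v$ differ by $Av$, with $A$ traceless and $\eta$-periodic. The Cousin problem is solvable on the cylinder, so $\dot v$ can be taken entire.

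The matrix of $S$ in this basis is a first order deformation of $G_0$ with fixed determinant. The bundle has no traceless endomorphism, so by Serre duality the deformation is trivial. Hence we may take $\dot v=(S\dot Q,\dot Q)$ with $S^2\dot Q=\gamma x\dot Q$. Let $UQ=\epsilon Q$. Then $U\dot Q-\epsilon\dot Q$ solves the undeformed equation, and equals $aQ$ with $a$ constant by Proposition~\ref{prop-dich}. The relation $\det H=\kappa$ gives $(\epsilon+\delta a)^2=1$. So $a=0$ and $\dot Q\in\cQ_k$.
\end{proof}

\subsection{Reducible solutions}\label{sec-red}

Let $\eta$ be resonant, and let $n=N-2M=rL$ with $r\ge1$ odd. Let $R$ be a theta function of order $M$ with no complete string, and with multipliers $\zeta$ and $c\,e^{-2iM\la}$. The spaces
\[
\mathcal Y_R=\{Y\text{ entire}:R^-Y\in\Theta\},\qquad
\mathcal H_R=\{h\text{ entire}:hRR^-\in\Theta\}
\]
have dimensions $N-M$ and $n$. Since $e^{in\eta}=-1$, translation by $\eta$ preserves $\mathcal H_R$, and the formulas
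\begin{equation}\label{dt}
d=RY^-+R^-Y+hRR^-,\qquad t=R^+Y^--R^-Y^++(h-h^+)R^+R^-
\end{equation}
define elements of $\Theta$ and $\Theta'$. They satisfy \eqref{SOV}, and $R$ solves \eqref{TQ}. To see this, solve $f+f^-=h$ on $D+\eta\Z$ and apply \eqref{Pl} to $P=Y+fR$ and $Q=R$.

If $d=0$ in \eqref{dt}, the poles of $Y/R$ form an $\eta$-invariant set, so there are none. The kernel of $(Y,h)\mapsto d$ is therefore
\begin{equation}\label{ker}
\{(fR,\,-f-f^-):f\in\mathcal H_R\}.
\end{equation}

\begin{lemma}\label{lem-red}
Every reducible solution has the form \eqref{dt}, and it is not an isolated solution of \eqref{SOV}.
\end{lemma}

\begin{proof}
Put $f_0=\widehat R/(\chi R)$, so that $d=RR^-(f_0+f_0^-)$. By \eqref{diag}, $f_0$ has the multipliers of $\mathcal H_R$, up to the addition of an entire function. These multipliers define a line bundle of positive degree on $\C/\Gamma$, so every system of polar parts belongs to a meromorphic section. Hence $f_0-Y/R$ is entire for some $Y\in\mathcal Y_R$. This gives \eqref{dt}.

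Now fix $d$ and let $(R,Y,h)$ vary. Up to scale, $R$ depends on $M+1$ parameters: its zeros and an exponential factor. The first relation in \eqref{dt} imposes $N$ equations. Its solution set thus has local dimension at least
\[
(M+1)+(N-M)+n-N=n+1 .
\]
If $t$ were isolated, it would be locally constant on this set. So would $R$, by Proposition~\ref{prop-dich}. By \eqref{ker}, the local dimension would then be $n$, a contradiction.
\end{proof}

We shall mainly need the case $\zeta^p=\epsilon$ with $\epsilon=\pm1$. Multiplying $R$ by $x$ multiplies $\zeta$ by a primitive $p$-th root of unity. So we can arrange that $\zeta=\epsilon$, and $R$ then has the form \eqref{formR}. Translation by $\eta$ now has finite order on $\mathcal H_R$. Hence $\mathcal H_R$ is the direct sum of $\{f+f^-\}$ and
\[
\mathcal P_R=\{h\in\mathcal H_R:h^+=-h\}.
\]
The latter is a space of theta functions of order $r$ with periods $\pi/L$ and $\pi\omega$, so it has dimension $r$. Using \eqref{ker}, we take $h\in\mathcal P_R$, which is \eqref{QQ}.

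Let $\cB$ be the manifold of triples $(R,Y,h)$ in which $R$ has the form \eqref{formR} and no complete string, $Y\in\mathcal Y_R/R\mathcal P_R$, and $h\in\mathcal P_R$. We identify $(R,Y,h)$ with $(aR,Y/a,h/a^2)$ for $a\in\C^\times$. Every component of $\cB$ has dimension $M+(N-M-r)+r=N$. For fixed $R$, the map $(Y,h)\mapsto d$ is injective.

Modulo $\cO R$, the second solution is $\widehat R=\chi(Y+\la hR/\eta)$. Therefore
\begin{equation}\label{mono}
\epsilon U^pR=R,\qquad \epsilon U^p\widehat R=\widehat R+L\chi hR .
\end{equation}

\begin{lemma}\label{lem-imm}
The map $\cB\to\Theta\times\Theta'$ given by \eqref{dt} is an immersion wherever $d\in\Theta^\circ$.
\end{lemma}

\begin{proof}
If a tangent vector has zero image, then $\dot R$ solves \eqref{TQ} and $S\dot R=x^m(c\dot R+\dot cR)$. By (E1) and (E2), $\dot R$ is a constant multiple of $R$. We may thus take $\dot R=0$, and we conclude by injectivity in $(Y,h)$.
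\end{proof}

\section{Proof of the completeness}\label{sec-compl}

\subsection{Generic parameters}

\begin{lemma}\label{lem-8V}
Assume \eqref{NC}. Every eigenvalue of $\Tv$ solves \eqref{SOV}. Every isolated solution is an eigenvalue of $\Tv$, of multiplicity one if the solution is simple. If $\eta$ is not resonant, all solutions are isolated, and $\Tb$ and $\Tv$ have the same eigenvalues with the same multiplicities.
\end{lemma}

\begin{proof}
In this proof $\eta$ may be complex. The operator $\Tv$ satisfies \eqref{SOV} for distinct $\xi_j$ by \eqref{8Vid}, and for all $\xi$ by continuity.

A solution at infinity is a non-zero $t\in\Theta'$ such that $d$ divides $t\,t^-$. By \eqref{NC}, its zeros are $\xi_j-e_j\eta$ with $e_j\in\{0,1\}$. Comparing their sum with the multipliers of $\Theta'$ gives $(N-2\sum_je_j)\eta\in\pi+2\Gamma$. For real $\eta$ this is \eqref{resonance}. When there is no solution at infinity, B\'ezout's theorem gives at most $2^N$ solutions.

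As $\eta\to0$, the operator $\Tv(\xi_j)/\theta(\eta)$ tends to $\sigma_j^z\prod_{l\ne j}\theta(\xi_j-\xi_l)$. So for generic $(\eta,\xi)$, $\Tv$ has $2^N$ distinct eigenvalues, and these are all the solutions. By \cite[Theorem 4.1]{LNT}, they are also the eigenvalues of $\Tb$. The remaining claims follow by continuity, because an isolated zero of $N$ holomorphic equations in $N$ unknowns persists under perturbation, and does so uniquely if it is simple.
\end{proof}

For the restricted model we need the following facts, which are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem-fus}
Let $\eta$ be resonant.
\begin{itemize}
\item[(i)] Under \eqref{NC}, every eigenvalue $t$ of $\Tb$ solves \eqref{SOV}, and $U^p$ acts on the solutions of \eqref{TQ} as a scalar $\epsilon=\pm1$. We call $\epsilon$ the sign of $t$.
\item[(ii)] For each $\epsilon=\pm1$ there is a $d\in\Theta^\circ$ such that $\Tb[d]$ has an eigenvalue of sign $\epsilon$ and multiplicity one.
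\end{itemize}
\end{lemma}

\begin{proposition}\label{prop-gen}
Let $\eta$ be resonant. For every $d\in\Theta^\circ$, each regular solution is an eigenvalue of $\Tb[d]$. For almost every $d$, all eigenvalues are regular and have multiplicity one.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-fus}(i) and \eqref{mono}, a reducible eigenvalue comes from a point of $\cB$ with $h=0$. These points form manifolds of dimension $N-r<N$. So for almost every $d$, all eigenvalues are regular.

Fix $k$. By Lemma~\ref{lem-fus}(ii) and a small perturbation of $d$, some $\Tb[d]$ has a regular eigenvalue of multiplicity one and sign $(-1)^{N+k}$. This eigenvalue is locally holomorphic in $d$. By Lemma~\ref{lem-loc}, its graph corresponds to an open subset of $\cQ_k$. For a linear form $\ell$ on $\Theta'$, put
\[
\Delta_\ell(Q,z)=\det\big(z+\ell(t_Q)-\ell(\Tb[W_Q])\big).
\]
By Lemma~\ref{lem-d}, this is holomorphic on the connected set $\{Q\in\cQ_k:W_Q\in\Theta^\circ\}$. The function $\Delta_\ell(Q,0)$ vanishes on an open subset, hence everywhere. As this holds for every $\ell$, the function $t_Q$ is always an eigenvalue.

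For a suitable $\ell$, the function $\partial_z\Delta_\ell(Q,0)$ is not identically zero. The image of its zero set under $Q\mapsto W_Q$ has measure zero. Outside that image, the eigenvalues $t_Q$ with $Q\in\cQ_k$ have multiplicity one.
\end{proof}

\subsection{Two consequences of normality}

\begin{lemma}\label{lem-Lip}
Let $d_0$ belong to the real regime. Suppose that a complex manifold of dimension $N$ is immersed in $\Theta^\circ\times\Theta'$, and that $t$ is an eigenvalue of $\Tv[d]$ at each of its points $(d,t)$. Then its projection to $\Theta^\circ$ is a local isomorphism at every point above $d_0$.
\end{lemma}

\begin{proof}
Let $(d_0,t_0)$ be such a point, and use the holomorphic family of Lemma~\ref{lem-d}. It is diagonalizable at $d_0$. For each $\la$, the Bauer--Fike inequality therefore gives $|t(\la)-t_0(\la)|\le C\|d-d_0\|$ near the point. So a tangent vector with $\dot d=0$ has $\dot t=0$, and it vanishes.
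\end{proof}

We now let $\eta$ be resonant and vary it:
\begin{equation}\label{var}
\eta\to\eta+\delta,\qquad \xi_j\to\xi_j+\delta/2 .
\end{equation}
The shift of the $\xi_j$ is only a translation of $\la$. Its purpose is to keep $\Theta'$ and $\cQ_k$ fixed. A \emph{first order deformation} of a solution $t$ is an element $\dot t\in\Theta'$ such that $t+\delta\dot t$ solves the varied system \eqref{SOV} modulo $\delta^2$.

In the real regime, every eigenvalue $t$ of $\Tv$ has such a deformation. Indeed, let $\psi$ be a unit eigenvector. By normality it is also a left eigenvector. For two varied transfer matrices $A$ and $B$, it follows that $\langle\psi|AB|\psi\rangle=\langle\psi|A|\psi\rangle\langle\psi|B|\psi\rangle+O(\delta^2)$. Since $\Tv$ satisfies \eqref{SOV} for all $\delta$, we can take
\begin{equation}\label{HF}
\dot t(\la)=\langle\psi|\,\partial_\delta\Tv(\la)\,|\psi\rangle\big|_{\delta=0}.
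\end{equation}

Fix a first order deformation. Let $F$ solve \eqref{TQ} on $D+\eta\Z$, with $U^pF=\epsilon F$. A \emph{lift} of $F$ is a holomorphic function $\dot F$ on $D+\eta\Z$ such that $F+\delta\dot F$ solves the varied equation modulo $\delta^2$. Lifts exist by Lemma~\ref{lem-rec}, and two lifts differ by a solution of \eqref{TQ}. The varied equation is still invariant under $U$, so $\epsilon U^p\dot F$ is another lift. Hence
\[
K\dot F:=\epsilon U^p\dot F-\dot F
\]
solves \eqref{TQ}. If $g$ is $\eta$-periodic, then $g-\delta\la g'/\eta$ is $(\eta+\delta)$-periodic modulo $\delta^2$. So $g\dot F-\la g'F/\eta$ is a lift of $gF$, and
\begin{equation}\label{Leib}
K\big(g\dot F-\la g'F/\eta\big)=g\,K\dot F-L\,g'F .
\end{equation}

\begin{lemma}\label{lem-key}
Let $(R,Y,h)\in\cB$ have image $(d,t)$ with $d\in\Theta^\circ$. Suppose that $t$ has a first order deformation. Then $h\ne0$. Moreover, every lift of $R$ satisfies $K\dot R=\alpha R$, where $\alpha$ is holomorphic and $\eta$-periodic.
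\end{lemma}

\begin{proof}
The operator $S_0=c^{-1}x^{-m}S$ fixes $R$, and it commutes with $U$ because $M$ is an integer. Its analogue for the varied equation is
\[
F\mapsto c^{-1}\exp\Big[i\Big(N-\frac{(2m-1)\pi}{\eta+\delta}\Big)\la\Big]F(\la+\pi\omega)
=\Big(1+\frac{in\la}{\eta}\,\delta\Big)S_0F \mod\delta^2 .
\]
So if $\dot R$ is a lift on $D+\pi\omega+\eta\Z$, then $S_0\dot R+in\la R/\eta$ is a lift on $D+\eta\Z$, and
\begin{equation}\label{KS}
K\big(S_0\dot R+in\la R/\eta\big)=S_0K\dot R+inL\,R .
\end{equation}
Write $K\dot R=\alpha R+\beta\widehat R$. By \eqref{mono}, $\beta$ does not depend on the lift, so it extends to an element of $\cO$. By \eqref{KS} and \eqref{diag}, $\beta(\la+\pi\omega)$ is a constant times $x^{2m-1}\beta(\la)$. Thus $\beta=0$ by (E1).

If $h=0$, then $\alpha$ is also independent of the lift, and so $\alpha\in\cO$. Now \eqref{KS} gives $\alpha(\la)=\alpha(\la+\pi\omega)+inL$. This contradicts (E2).
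\end{proof}

\subsection{Proof of Theorem~\ref{th1} and Corollary~\ref{cor1}}

\begin{proof}[Proof of Theorem~\ref{th1}]
Lemma~\ref{lem-bc} gives (b)$\Leftrightarrow$(c). Proposition~\ref{prop-dich} gives the uniqueness of $Q$ and, together with Lemma~\ref{lem-red}, the implication (d)$\Rightarrow$(c).

If $\eta$ is not resonant, Lemma~\ref{lem-8V} shows that (a), (c) and (d) are equivalent. If $\eta$ is resonant, Proposition~\ref{prop-gen} gives (c)$\Rightarrow$(a). In particular there are finitely many regular solutions, and they are isolated by Lemma~\ref{lem-loc}. So (c)$\Rightarrow$(d).

Now consider the real regime. Regular solutions are isolated, so they are eigenvalues of $\Tv[d]$ for every $d\in\Theta^\circ$. Lemmas~\ref{lem-loc} and \ref{lem-Lip} then show that they are simple solutions. With Lemma~\ref{lem-8V}, this finishes the non-resonant case.

Let $\eta$ be resonant, and let $t$ be an eigenvalue of $\Tb$. By Proposition~\ref{prop-gen}, $(d,t)$ is a limit of regular solutions. So $t$ is an eigenvalue of $\Tv$, and it has the deformation \eqref{HF}. If $t$ were reducible, Lemma~\ref{lem-fus}(i) and \eqref{mono} would give $h=0$, contrary to Lemma~\ref{lem-key}. Hence (a)$\Rightarrow$(c).

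Finally, $t$ is a simple solution. For almost every nearby $d$, exactly one solution lies near $t$, and it is an eigenvalue of multiplicity one. So $t$ has multiplicity one.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
The count follows from the theorem. Two solutions $t\ne t'$ of \eqref{SOV} satisfy $J(t+t')(t'-t)=0$, so $\det J(t+t')=0$. Thus \eqref{proj} is $1$ on the eigenline of $t$ and $0$ on all other eigenlines.

For the homogeneous chain, the product of $\det J(t)$ over the eigenvalues of $\Tb$ is a holomorphic function of $\omega$. It does not vanish on the imaginary axis. Away from its zeros, every eigenvalue is a simple solution. Each is then regular, and has multiplicity one by the same argument as above.
\end{proof}

\section{Complete strings and degeneracies}\label{sec-deg}

Throughout this section $\eta$ is resonant. For small real $\delta\ne0$, the value $\eta+\delta$ is not resonant.

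\subsection{The Wronskian near a function with complete strings}

Let $R$ be as in \eqref{formR}, with no complete string, and choose $k$ so that $UR=(-1)^{N+k}R$. Put
\[
\mathcal G_R=\{g\in\cO:gR\in\cQ_k\}.
\]
Its elements are theta functions of order $r$ with periods $\pi/L$ and $2\pi\omega$, so $\dim\mathcal G_R=r$. For $Q=gR$ we have $\widetilde Q=g^*R$, where $g^*(\la)=c\,e^{in\la}g(\la+\pi\omega)$ is $\eta$-antiperiodic. Consequently $W_Q=t_Q=0$.

Let $\mathsf W(\delta,Q)\in\Theta$ be the function $W_Q(\la+\delta/2)$, and $\mathsf t(\delta,Q)\in\Theta'$ the function $t_Q$, both computed with step $\eta+\delta$. The varied equation $W_Q=d$ reads $\mathsf W(\delta,Q)=d$. For $Q_1\in\cQ_k$, direct expansion gives
\begin{equation}\label{expand}
\mathsf W(\delta,\,gR+Q_1)=RY^-+R^-Y+\delta\,\Wr(g)\,RR^-+O\big(|\delta|^2+\|Q_1\|^2\big),
\end{equation}
where
\[
Y=g\widetilde Q_1-g^*Q_1\in\mathcal Y_R,\qquad \Wr(g)=(g^*)'g-g^*g'\in\mathcal P_R .
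\]
A non-zero periodic function cannot be proportional to an antiperiodic one, so $\Wr(g)=0$ only for $g=0$. Hence the quadratic map $\Wr:\mathcal G_R\to\mathcal P_R$ is finite and surjective, of degree $2^r$.

\begin{lemma}\label{lem-chart}
Suppose that $\Wr(g)$ has simple zeros. As $(R,g)$ varies nearby, with $R$ normalized, the products $gR$ form a submanifold of $\cQ_k$ of dimension $M+r$. If $\mathcal N$ is a complement to its tangent space, the map $Q_1\mapsto Y$ is an isomorphism $\mathcal N\to\mathcal Y_R/R\mathcal P_R$.
\end{lemma}

\begin{proof}
If $\dot gR+g\dot R=0$, then $\dot R/R$ is $\eta$-periodic. It is entire because $R$ has no complete string, and constant by (E2). This proves the first claim.

We have $W=0$ on the submanifold. By \eqref{expand} and \eqref{ker}, its tangent space lies in $\mathcal K=\{Q_1:Y\in R\mathcal P_R\}$. It is therefore enough to show that $\dim\mathcal K\le M+r$.

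A common zero of $g$ and $g^*$ would be a multiple zero of $\Wr(g)$. So $Y=0$ implies $Q_1=gR_1$, where $R_1$ is entire and has the multipliers of $R$. For $M\ge1$ these functions $R_1$ form a space of dimension $M$, which gives the bound.

For $M=0$, the function $R$ is an exponential and $R_1$ is a multiple of it. Let $Q_1=fR\in\mathcal K$. Then $(f^+-f)R$ belongs to $\cQ_k$ and has $Y=0$, so $f^+-f=ag$ with $a$ constant. Summing over $L$ translates gives $a=0$. Thus $f\in\mathcal G_R$ and $\dim\mathcal K\le r$.
\end{proof}

In the situation of the lemma, for $Q_1\in\mathcal N$ we define the holomorphic map
\begin{equation}\label{Psi}
\Psi(\delta;R,g,Q_1)=\delta^{-1}\big(\mathsf W,\mathsf t\big)(\delta,\ gR+\delta Q_1).
\end{equation}
At $\delta=0$, its value is the image of the point $(R,Y,\Wr(g))\in\cB$. For the first component this is \eqref{expand}. For the second, it follows by passing to the limit in \eqref{TQ}.

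\begin{lemma}\label{lem-spec}
For $d\in\Theta^\circ$, the reducible eigenvalues of $\Tv[d]$ are exactly the functions $t$ that come from points of $\cB$ above $d$. For such a $t$, every solution of \eqref{TQ} in $\cQ_0\cup\cQ_1$ belongs to $\mathcal G_RR$.
\end{lemma}

\begin{proof}
Take a point of $\cB$ with $d\in\Theta^\circ$ at which $h$ has simple zeros. By Lemma~\ref{lem-chart} and the surjectivity of $\Wr$, its image is $\Psi(0;R,g,Q_1)$ for some $g$ and $Q_1$. It is thus a limit of regular solutions for $\eta+\delta$, and these are eigenvalues of $\Tv$. Such points are dense in $\cB$, so every point above $\Theta^\circ$ gives an eigenvalue. That eigenvalue is reducible by Proposition~\ref{prop-dich}.

Conversely, an eigenvalue $t$ is a limit of eigenvalues for $\eta+\delta$, all of which are regular. Normalizing their $Q$-functions and passing to a subsequence, we obtain a non-zero solution $Q\in\cQ_0\cup\cQ_1$ of \eqref{TQ}.

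Let $t$ be reducible, and let $Q$ be any such solution. The relation $S^2Q=\gamma xQ$ and (E1) show that $Q\in\cO R$. Applying $U^p$ gives $\zeta^p=(-1)^{N+k}$. Both claims now follow from Section~\ref{sec-red}.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}

We work in the real regime. The list of eigenvalues, and the multiplicities in the first part, follow from Theorem~\ref{th1} and Lemmas~\ref{lem-8V} and \ref{lem-spec}. Lemma~\ref{lem-key} gives $h\ne0$.

It remains to find the multiplicity of the eigenvalue $t$ attached to a point $b=(R,Y,h)\in\cB$. By Lemmas~\ref{lem-imm}, \ref{lem-Lip} and \ref{lem-spec}, the projection $\cB\to\Theta$ is a local isomorphism at $b$. We call $b$ \emph{general} if $h$ has simple zeros and is a regular value of $\Wr$.

\paragraph{Step 1: the equation for the strings.}
Under \eqref{var} with $\delta$ real, $\Tv$ remains normal. Its eigenvalues are therefore holomorphic in $\delta$ near $0$ \cite[Theorem II.1.10]{Kat}. For small real $\delta\ne0$ they are distinct, by Theorem~\ref{th1}. So the multiplicity of $t$ is the number of branches $t_\delta$ with $t_0=t$.

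For such a branch, \eqref{TQ} is a holomorphic family of linear systems on some $\cQ_k$, with non-trivial kernel. Choose a solution $Q_\delta$ that is holomorphic in $\delta$, with $Q_0\ne0$. By Lemma~\ref{lem-spec}, $Q_0=gR$ with $g\in\mathcal G_R$.

We use the first order deformation given by $t_\delta$. The solutions $Q_\delta$ and $e^{i\pi\la/(\eta+\delta)}\widetilde Q_\delta$ provide lifts of $gR$ and $\chi g^*R$. On these lifts $K$ takes the values $0$ and $-L\chi'g^*R$. By \eqref{mono}, a change of lift alters $K$ by a holomorphic multiple of $hR$. Comparing with \eqref{Leib} and Lemma~\ref{lem-key}, we obtain locally
\[
\alpha g-Lg'\equiv0,\qquad \alpha g^*-L(g^*)'\equiv0\pmod h .
\]
Hence $h$ divides $\Wr(g)$. Both are non-zero elements of $\mathcal P_R$, so we can rescale $Q_\delta$ to get $\Wr(g)=h$.

\paragraph{Step 2: a general point.}
If $b$ is general, the equation $\Wr(g)=h$ has $2^r$ distinct solutions. For each of them, Lemma~\ref{lem-chart} gives a unique $Q_1\in\mathcal N$ that produces $Y$. At this point the map $(R,g,Q_1)\mapsto(R,Y,\Wr(g))$ is a local isomorphism, and so is its composition with $\cB\to\Theta$.

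By the implicit function theorem, $(R,g,Q_1)$ has a unique continuation in $\delta$ along which the first component of \eqref{Psi} equals $d$. The second component is then a branch $t_\delta$. The solutions $g$ and $-g$ give the same branch. Different pairs $\pm g$ give different branches, because $Q$ is unique up to sign. We obtain $2^{r-1}$ branches.

There are no others. Take any branch, with $Q_\delta$ as in Step 1. By Lemma~\ref{lem-chart} we can write $Q_\delta=g_\delta R_\delta+\delta Q_{1,\delta}$, with $Q_{1,\delta}\in\mathcal N$ and all terms holomorphic in $\delta$. The first component of $\Psi$ is then $\nu(\delta)\,d$, with $\nu$ holomorphic. Since $\Wr(g)=h\ne0$ and $(Y,h)\mapsto d$ is injective, $\nu(0)=1$. After dividing $Q_\delta$ by $\nu^{1/2}$, we recover the continuation found above.

\paragraph{Step 3: an arbitrary point.}
Near $b$, the points that are not general lie above a proper analytic subset of a neighbourhood of $d$, invariant under rescaling. We can therefore choose imaginary inhomogeneities $\xi^{(s)}\to\xi$, with sum $\Sigma$, such that the unique point $b_s$ near $b$ above each of them is general. By Step 2, it suffices to prove that eigenvalues $t_s$ at $\xi^{(s)}$ which tend to $t$ come from $b_s$ for large $s$. We may pass to subsequences freely.

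If the $t_s$ were regular, $t$ would be an eigenvalue of $\Tb$, and hence regular by Theorem~\ref{th1}. So $t_s$ comes from a point $(R_s,Y_s,h_s)\in\cB$. We may assume that the order of $R_s$ is constant. We may also take its zeros in a fixed fundamental domain, and its exponent $j$ in $\{0,\dots,2L-1\}$. Then $R_s$ tends to a solution $R_\infty$ of \eqref{TQ} of the form \eqref{formR}.

The deformations \eqref{HF} of the $t_s$ are bounded, so we may assume that they converge to a first order deformation of $t$. Any lift of $R_\infty$ is determined by its values on two consecutive discs. By the recursion of Lemma~\ref{lem-rec} and the maximum principle, it is a locally uniform limit of lifts of the $R_s$. Lemma~\ref{lem-key} says that $K\dot R_s/R_s$ is holomorphic. Hence $K\dot R_\infty/R_\infty$ is holomorphic for every lift.

Suppose that $R_\infty$ contains a complete string $\mu+\eta\Z$. Near the string write $R_\infty=gF$, where $g$ is $\eta$-periodic with a simple zero at $\mu$, and $F$ is holomorphic. By \eqref{Leib}, some lift has
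\[
\frac{K\dot R_\infty}{R_\infty}=\frac{K\dot F}{F}-L\,\frac{g'}{g}.
\]
The same holds with $g$ replaced by its highest power dividing $R_\infty$. Then $F$ is non-zero at some point of the string, and the right-hand side has a pole there. This is a contradiction.

So $R_\infty$ has no complete string. By Proposition~\ref{prop-dich} it equals $R$ up to a monomial, which we absorb in the $R_s$. As the linear map $(Y,h)\mapsto d$ is injective, $(Y_s,h_s)$ tends to $(Y,h)$. Hence $(R_s,Y_s,h_s)=b_s$ for large $s$. \qed

\subsection{Failure of completeness at a negative nome}\label{sec-ex}

\begin{proposition}
Let $\omega$ be arbitrary. Every point of $\cB$ with $h=0$ and $d\in\Theta^\circ$ gives an eigenvalue of the restricted model that does not satisfy property (b) of Theorem~\ref{th1}. For the homogeneous chain with $N=L=4$, such a point exists for some $\omega$ with $-1/10<e^{2i\pi\omega}<0$.
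\end{proposition}

\begin{proof}
Choose $g$ as in Lemma~\ref{lem-chart}, and $Q_1$ producing $Y$. For $Q=z^{-1/2}(gR+zQ_1)$, the pair $(W_Q,t_Q)$ tends to $(d,t)$ as $z\to0$. So $t$ is an eigenvalue by Proposition~\ref{prop-gen}, and it is reducible.

Take $N=L$, $\xi_j=0$ and $R=1$. Then \eqref{QQ} is solvable, and $h$ is the $\eta$-antiperiodic part of $\theta^L$. Since $\dim\mathcal P_R=1$, it vanishes exactly when the coefficient of $e^{iL\la}$ in $\theta^L$ does. For $L=4$, this coefficient is a non-zero multiple of
\[
\sum_{k_1+\dots+k_4=0}\mathsf q^{(k_1^2+\dots+k_4^2)/2}
=1+12\mathsf q+6\mathsf q^2+24\mathsf q^3+12\mathsf q^4+\cdots,\qquad \mathsf q=e^{2i\pi\omega}.
\]
The series equals $1$ at $\mathsf q=0$ and $-0.16\ldots$ at $\mathsf q=-1/10$, so it vanishes in between.
\end{proof}

\section{Conclusion}

In the real regime, the Ansatz of \cite{LNT} remains complete at the poles of the weights. Its solutions without complete strings describe the restricted model exactly once. The other eigenvalues merge in groups of $2^{r-1}$, and never meet the restricted spectrum.

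Some questions are not answered here. We have not determined the multiplicities of $\Tv$ outside the real regime, nor treated the critical limit $\omega\to i\infty$. The periodic 8-vertex model of even length lies outside the family of \cite{LNT} and is not covered. Finally, our eigenvectors are given by the projector \eqref{proj}. A product formula over the Bethe roots, like the one in \cite{LNT}, would be better suited to form factors of the restricted model.

\appendix
\section{Fusion identities for the restricted model}\label{app}

We prove Lemma~\ref{lem-fus}. Here $\eta=\pi p/L$ is fixed, the heights satisfy $|a|<L/2$, and $N\ge1$ is any integer with $N\equiv L\bmod 2$.

\paragraph{Singlets.}
By \eqref{weights}, the image of $X(-\eta)$ on paths of length two is spanned by the singlets $s_a=(a,a+1,a)-(a,a-1,a)$, where forbidden paths are omitted. Write a dot for concatenation, and put $\varphi(\la)=\theta(\la+\eta)\theta(\la-\eta)$. We claim that
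\begin{align}
X_1(\la)X_2(\la-\eta)\ s_a\cdot(a,b)&=\varphi(\la)\frac{[a]}{[b]}\,(a,b)\cdot s_b,\label{F1}\\
X_2(\la)X_1(\la-\eta)\ (a,b)\cdot s_b&=\varphi(\la)\frac{[b]}{[a]}\,s_a\cdot(a,b).\label{F2}
\end{align}
By \eqref{YB}, the left side of \eqref{F1} is a multiple of $(a,b)\cdot s_b$. For $b=a+1$, its component along $(a,b,a,b)$ is
\[
\frac{\theta(\eta)^2\theta(\tau_a+\la)\theta(\tau_a-\la)-\theta(\la)^2[a-1][a+1]}{[a][a+1]}
=-\varphi(\la)\frac{[a]}{[a+1]},
\]
by the three-term identity for $\theta$. This is also valid at the lowest height, where $[a-1]=0$. The case $b=a-1$ follows by reflection, and \eqref{F2} by reversing the paths.

\paragraph{The fusion hierarchy.}
Let $\Pi_\ell(a,e)$ be the span of the restricted paths of length $\ell$ from $a$ to $e$, modulo the elements that contain a singlet. Without the restriction, these relations would identify all paths from $a$ to $e$. So $\Pi_\ell(a,e)$ is a line if all those paths are allowed, that is if $|a+e|+\ell\le L-2$, and it is zero otherwise. In particular $\Pi_{L-1}=0$, and $\Pi_{L-2}(a,e)=0$ unless $e=-a$.

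For $1\le\ell\le L-2$, appending a singlet gives an exact sequence
\begin{equation}\label{exact}
0\to\Pi_{\ell-1}\to\Pi_\ell\cdot\Pi_1\to\Pi_{\ell+1}\to0 .
\end{equation}
Only injectivity needs a check. If $\Pi_{\ell-1}(a,e)\neq0$, one of the two spaces $\Pi_\ell(a,e\pm1)$ is non-zero, by the criterion above.

A matrix element of $\Tb(\la)\Tb(\la-\eta)\cdots\Tb(\la-(\ell-1)\eta)$ is a trace over vertical paths of length $\ell$. The operator in the trace is a product of $N$ column operators and the reflection. By \eqref{F1}, the column operators preserve singlets. The reflection sends $s_a$ to $-s_{-a}$. Let $T_\ell(\la)$ be the operator obtained by taking the trace over $\Pi_\ell$ instead. The factors $[a]/[b]$ in \eqref{F1} cancel along a row, so \eqref{exact} gives
\begin{equation}\label{hier}
T_{\ell+1}(\la)=T_\ell(\la)\,\Tb(\la-\ell\eta)+d\big(\la-(\ell-2)\eta\big)\,d(\la-\ell\eta)\,T_{\ell-1}(\la)
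\end{equation}
for $1\le\ell\le L-2$, with $T_0=1$, $T_1=\Tb$ and $T_{L-1}=0$.

At $\la=\xi_j$, the $j$-th column of $T_2$ is $X_1(0)X_2(-\eta)$. Its image consists of singlets, so $T_2(\xi_j)=0$. This is \eqref{SOV} for distinct $\xi_j$, and the general case follows by continuity.

\paragraph{Proof of (i).}
Let $t\ne0$ be an eigenvalue; under \eqref{NC}, the system \eqref{SOV} excludes $t=0$. Let $t_\ell$ be the corresponding eigenvalue of $T_\ell$. For generic $\la$, regard \eqref{TQ} as a recursion for $y_j=Q(\la-j\eta)$. By \eqref{hier}, the solution with $y_{-1}=0$ and $y_0=1$ is
\[
y_j=(-1)^j\,t_j(\la)\Big/\prod_{l=0}^{j-1}d\big(\la-(l-1)\eta\big).
\]
Hence $y_{L-1}=0$.

The shift $j\to j+L$ acts on the plane of solutions. It has determinant one, because $(-1)^jd(\la-j\eta)$ is $L$-periodic in $j$. By the above, applied at the translates of $\la$, it preserves each line $\{y_j=0\}$. Three consecutive such lines are distinct, since $t\ne0$. So the shift is a scalar $\epsilon=\pm1$. Inserting $y_{L-1}=0$ and $y_L=\epsilon$ in the recursion gives
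\begin{equation}\label{sign}
t_{L-2}(\la)=\epsilon\,d\big(\la-(L-2)\eta\big)\prod_{l=0}^{L-4}d(\la-l\eta).
\end{equation}
Thus $\epsilon$ is independent of $\la$ and locally constant in $(d,t)$.

\paragraph{Proof of (ii).}
A common translation of the $\xi_j$ lets us ignore the value of $\Sigma$. We use induction on $N$.

The operator $T_{L-2}$ connects a path only to its reflection, so its trace is zero. By \eqref{sign}, each sign therefore accounts for half of $\dim\mathbb H$ when \eqref{NC} holds. For $N=1$ we have $\dim\mathbb H=2$, and the claim follows. For $N=2$, $L$ is even and $\dim\mathbb H=4$. Conjugation by $(-1)^{a_0}$ then sends $t$ to $-t$ without changing its sign, so again all multiplicities are one.

For $N\ge3$, choose $\xi_3,\dots,\xi_N$ so that the transfer matrix $\Tb'$ on these sites has an eigenvalue $t'\ne0$ of multiplicity one and sign $-\epsilon$. Choose $\xi_2$ with $t'(\xi_2)\ne0$, and put $\xi_1=\xi_2+\eta$. By \eqref{F2}, the injection $I:\mathbf b\mapsto[b_0]^{-1}s_{b_0}\cdot\mathbf b$ satisfies
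\[
\Tb(\la)\,I=\varphi(\la-\xi_2)\,I\,\Tb'(\la).
\]
So $t=\varphi(\la-\xi_2)\,t'$ is an eigenvalue, and $t(\xi_2)\ne0$.

The first two faces of $\Tb(\xi_2)$ are $X_2(0)X_1(-\eta)$. Hence $\Tb(\xi_2)$ vanishes on the quotient of $\mathbb H$ by the image of $I$, and $t$ has multiplicity one. The solutions of \eqref{TQ} for $t$ are those for $t'$ multiplied by $\theta(\la-\xi_2)$. As $p$ is odd, $t$ has sign $\epsilon$. A small perturbation of the $\xi_j$ restores \eqref{NC} and preserves both the multiplicity and the sign. \qed

\end{document}
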